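\documentclass{iopart}
\begin{document}

\newcommand{\cL}{{\cal L}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\Prob}{\mbox{Prob}}

\title{Quantal Brownian Motion at Arbitrary Friction - \\
Dephasing and Damping at Low Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real-time dynamics of a thermal quantal Brownian particle in an ohmic environment with decaying spatial correlations (the DLD model). The friction is fixed and arbitrary, and the temperature $T$ is the only small parameter. We prove that as $T\to0$ the probability of leaving no trace in the environment decays exponentially, at a rate proportional to $T^{1+\sigma/2}$. For short range correlations $\sigma$ is the dimension. The rate, including its prefactor, is given by the golden rule with the effective mass and the bare friction. Zero point fluctuations enter only through the mass. On the same time scale the momentum obeys a linear Boltzmann equation, so the damping time diverges together with the dephasing time. No semiclassical, weak-coupling or Markovian approximation is made. The proof rests on an exact formula for the quanta emitted in equilibrium, which carries imaginary-time information to real times much longer than $\hbar/k_BT$.
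\end{abstract}

\section{Introduction}

A classical particle in an ohmic environment obeys
\begin{eqnarray}
m\ddot{x}+\eta\dot{x} \ = \ -\nabla\cU(x,t)
\end{eqnarray}
where the random potential has intensity $2\eta T$ and spatial correlations $w(r)$ with a microscopic scale $\ell$. We set $\hbar=k_B=1$ and $\beta=1/T$. The oscillator bath that generates this motion is known as the DLD model, for diffusion, localization and dissipation~\cite{dld}. Once it is quantized the bath also destroys interference. In the white noise approximation (WNA) the dephasing rate is $2\eta Tw(0)$.

Cohen~\cite{cohen} treated low temperatures semiclassically, and expressed the dephasing rate as an overlap between the power spectra of the environment and of the classical motion. That formula contains a contribution of the zero point fluctuations (ZPF). For thermal motion the approximation breaks down, and this contribution was discarded on physical grounds. The damping time was taken to keep its classical value $m/\eta$.

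The role of ZPF has since been debated at length~\cite{GZ,AAG}. The semiclassical formula was amended by using quantal, non-symmetrized spectra~\cite{CI}, and the amended formula was derived to lowest order in the coupling~\cite{CH}. A model with a single scatterer suggested that at higher orders ZPF renormalize the intensity of the thermal noise~\cite{BC}. For strong coupling Guinea~\cite{guinea} predicted a finite effective mass from a variational calculation, and concluded that perturbation theory should be qualitatively right. A similar picture was obtained for a fermionic bath~\cite{RK}. Rigorous derivations of kinetic behavior for a particle in an oscillator bath~\cite{erdos,DFP} assume weak coupling. The spectral results of~\cite{DFS}, for a closely related model of friction, concern zero temperature. We know of no derivation of the dephasing law at fixed friction.

There are two obstacles. First, the coupling $\eta w(0)$ is not small and the bath has no gap. An oscillator can take up momentum at an arbitrarily low cost in energy, so there is no isolated dispersion curve around which to expand. Second, estimates in imaginary time directly control only real times of order $\beta$, and the dephasing time is much longer.

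In this paper we overcome both obstacles for the thermal motion of a free particle. We obtain the limiting form of the dephasing factor and of the momentum relaxation, for {\em every} $\eta>0$. For Gaussian $w(r)$ in $d$ dimensions the mean dephasing rate is, in ordinary units,
\begin{eqnarray} \label{intro}
\frac{1}{\tau_{\varphi}} \ \sim \ c_d\,\frac{2\eta k_BT\ell^2}{\hbar^2}
\left(\frac{4m^*k_BT\ell^2}{\hbar^2}\right)^{d/2}
\ \ \ \ \mbox{as $T\to0$}
\end{eqnarray}
where $m^*$ is the effective mass and $c_d$ is an explicit number.

The strategy is to count the quanta that the particle leaves behind. In equilibrium the emission amplitude is given by an exact formula, and it can be evaluated in imaginary time. Classifying the histories by their first quantum then gives a closed equation at long times. Some ingredients are borrowed. The emission formula is an input-output relation~\cite{GC}, with the square root of the noise spectrum as its kernel, as in~\cite{NR}. The use of equilibrium to control long times is familiar from classical kinetic theory~\cite{BLLS}. The auxiliary static estimates use the point process representation of the polaron~\cite{MV,polzer} and an idea from long-range percolation~\cite{DFH}.

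\section{The Model and the Results}

The environment is a Gaussian field with the correlations
\begin{eqnarray}
\langle\cU(x,t)\cU(0,0)\rangle = w(x)\int_{-\infty}^{\infty}S(\omega)e^{-i\omega t}d\omega \\
S(\omega)=\frac{J(\omega)}{1-e^{-\beta\omega}} \ , \ \ \ \ \
J(\omega)=\frac{\eta}{\pi}\,\omega\,\chi(\omega)^2
\end{eqnarray}
The cutoff $\chi$ is an even Schwartz function with $0\le\chi\le\chi(0)=1$. We assume that $w$ is a mixture of Gaussians,
\begin{eqnarray} \label{mix}
w(x) \ = \ \int_0^{\infty}\rho(du)\,e^{-ux^2/2} \ = \ \int\mu(dk)\,e^{ikx}
\end{eqnarray}
where $\rho$ is a finite positive measure and $\int u\rho(du)=1$. The measure $\mu$ is assumed to have a density that is asymptotic to a positive constant times $|k|^{\sigma-d}$ at small $k$, with $0<\sigma\le d$. This is the exponent $\sigma$ of~\cite{cohen}. The function $w=\ell^2e^{-x^2/2\ell^2}$ has $\sigma=d$. Any $\sigma<d$ is realized by $w\propto(\ell^2+x^2)^{-\sigma/2}$, and $d=3$ with $\sigma=1$ models a dirty metal. We shall need
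\begin{eqnarray} \label{W}
W(R) \ = \ \int\mu(dk)\,e^{-Rk^2/2} \ \sim \ \mbox{const}\cdot R^{-\sigma/2}
\ \ \ \ \mbox{as $R\to\infty$}
\end{eqnarray}
All the parameters except $T$ are fixed. The symbol $o(1)$ refers to $T\to0$, and constants $C$ do not depend on $T$.

The thermal bath is represented by the vacuum $\Omega$ of bosons $b(k,\omega)$, with frequencies of both signs, normalized with respect to $\mu(dk)d\omega$~\cite{AW}. A quantum with $\omega<0$ records the absorption of a thermal excitation. Let $L_B$ and $P_B$ be the total frequency and momentum of the quanta. The motion is generated by
\begin{eqnarray}
L \ = \ \frac{p^2}{2m}+L_B+\cU(x) \\
\cU(x) \ = \ \int\mu(dk)d\omega\,\sqrt{S(\omega)}\,e^{-ikx}b^{\dagger}(k,\omega)+\mbox{h.c.}
\end{eqnarray}
At total momentum $P$ it reduces to $L(P)=(P{-}P_B)^2/2m+L_B+\cU(0)$.

Let $H$ be $L(0)$ at $T=0$, restricted to the modes $\omega>0$. Appendix B shows that the lowest energy $E_0$ present in $\Omega$ is an eigenvalue of $H$. We denote by $\psi$ the normalized projection of $\Omega$ on its eigenspace, and write $Z=\langle\Omega,\psi\rangle^2>0$. The same appendix shows that the imaginary-time path diffuses like that of a free particle of mass $m^*$, with $m\le m^*\le m/Z$. The {\em dressed plane wave} is
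\begin{eqnarray}
|P\rangle \ = \ e^{ix(P-P_B)}\psi
\end{eqnarray}
It describes a particle that carries its ZPF cloud through a thermal bath. The {\em dephasing factor} is the probability of leaving no trace,
\begin{eqnarray}
P_{\varphi}(P,t) \ = \ |\langle\psi,e^{-itL(P)}\psi\rangle|^2
\end{eqnarray}
If the particle is forced along a classical trajectory, the corresponding probability that $\Omega$ survives is the factor $\exp(-S_N)$ of~\cite{cohen} for two well separated copies of that trajectory. In order to follow the momentum we define, for a bounded real function $G$,
\begin{eqnarray}
B(P,t) \ = \ \left\langle e^{-itL(P)}\psi,\ G(p/\sqrt{T})\,e^{-itL(P)}\psi\right\rangle
\end{eqnarray}
where $p=P-P_B$ is the momentum of the bare particle.

These quantities will be compared with a classical jump process. Let $\epsilon(P)=P^2/2m^*$, and let $M(P)\propto e^{-\beta\epsilon(P)}$ be the normalized Maxwell distribution. The process $P_t$ jumps from $P$ to $P-k$ at the rate $r(P,k)\mu(dk)$, where
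\begin{eqnarray} \label{rate}
r(P,k) = 2\pi S(\epsilon(P)-\epsilon(P{-}k)) \ , \ \ \ \ \
\Gamma(P) = \int\mu(dk)\,r(P,k)
\end{eqnarray}
Its mean rate is $\bar\Gamma=\int M\Gamma\,dP$. With $\kappa_T(\tau)=\int S(\omega)e^{-\omega\tau}d\omega$, a Gaussian integration gives
\begin{eqnarray} \label{mean}
\bar\Gamma = \int_{-\infty}^{\infty} dt\ \kappa_T(\beta/2+it)\,
W\left(\frac{\beta^2/4+t^2}{\beta m^*}\right)
\sim c_{\sigma}\,2\eta T\,W\left(\frac{\beta}{4m^*}\right) \\
c_{\sigma} = \frac{\pi}{2}\int_{-\infty}^{\infty}\frac{dz}{(1+4z^2)^{\sigma/2}\cosh^2(\pi z)}
\end{eqnarray}
Here we used $\beta^2\kappa_T(\beta/2+i\beta z)\to\pi\eta/\cosh^2(\pi z)$. Thus $\bar\Gamma$ is of order $T^{1+\sigma/2}$, and $\beta\bar\Gamma\to0$.

We can now state the results. {\em For every $\eta>0$ and every $a<\infty$, as $T\to0$,}
\begin{eqnarray} \label{main1}
\sup_{0\le t\le a/\bar\Gamma}\ \int dP\,M(P)\,\left|P_{\varphi}(P,t)-e^{-\Gamma(P)t}\right| \ \longrightarrow \ 0
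\end{eqnarray}
{\em Furthermore, if $G$ is continuous and has compact support, then}
\begin{eqnarray} \label{main2}
\sup_{0\le t\le a/\bar\Gamma}\ \int dP\,M(P)\,\left|B(P,t)-Z\,\mbox{E}_P\,G(P_t/\sqrt{T})\right| \ \longrightarrow \ 0
\end{eqnarray}
{\em where $\mbox{\rm E}_P$ is the average over the jump process that starts at $P$.}

Equation~(\ref{main2}) says that the thermal peak of the momentum distribution obeys the linear Boltzmann equation with the rates~(\ref{rate}). This peak has weight $Z$ already at $t=0$, because virtual quanta give the bare particle a recoil much larger than $\sqrt{T}$.

Momenta bounded by a fixed multiple of $\sqrt{T}$ will be called {\em thermal}. The rates satisfy
\begin{eqnarray} \label{db}
M(P)r(P,k) = M(P{-}k)r(P{-}k,-k) \le 2\eta T\sqrt{M(P)M(P{-}k)}
\end{eqnarray}
Consequently $\Gamma(P)\le C\bar\Gamma$ for thermal $P$. Moreover the distributions $M$ and $Mr\mu/\bar\Gamma$ are {\em tight}: up to an arbitrarily small weight, uniformly in $T$, they are carried by thermal $P$ and $k$.

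\section{The Dressed Particle in Equilibrium}

The Gibbs state becomes a pure state if we add a mirror particle $\tilde{x}$. A tilde will denote the image under the unitary reflection
\begin{eqnarray}
x\leftrightarrow-\tilde{x} \ , \ \ \ \ \ b(k,\omega)\leftrightarrow b(-k,-\omega)
\end{eqnarray}
Thus $\tilde\cU(\tilde{x})$ has the form of $\cU(\tilde{x})$ with $S(-\omega)$ in place of $S(\omega)$. Since $\mu$ and $S(\omega)S(-\omega)$ are even, the fields $\cU$ and $\tilde\cU$ commute at all positions and times. The equilibrium vector and its generator are~\cite{DJP}
\begin{eqnarray}
\Psi(x,\tilde{x}) = \cZ^{-1/2}\langle x|e^{-\beta L/2}|\tilde{x}\rangle\,\Omega \ , \ \ \ \ \
\cL = L-\frac{\tilde{p}^2}{2m}-\tilde\cU(\tilde{x})
\end{eqnarray}
The vectors of the doubled system that we use have a definite total momentum, and their norms are taken per unit volume, by integrating over $x-\tilde{x}$. The partition function $\cZ$ normalizes $\Psi$. Imaginary-time expressions of this kind are defined by their Wick expansions, which converge absolutely because $\kappa_T$ is bounded on $[0,\beta]$. The relation $e^{\beta\omega}S(-\omega)=S(\omega)$ gives
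$\tilde\cU(\tilde{x})e^{-\beta L/2}|\tilde{x}\rangle\Omega=e^{-\beta L/2}\cU(\tilde{x})|\tilde{x}\rangle\Omega$, and therefore $\cL\Psi=0$.

The evolution in the interaction picture is $U(t)=e^{itL_B}e^{-itL}$. It commutes with every $\tilde{U}(t')$, and $e^{-it\cL}=e^{-itL_B}U(t)\tilde{U}(-t)$. Hence
\begin{eqnarray} \label{shift}
U(t)\,e^{iy\cL} \ = \ e^{iyL_B}\,U(t{-}y)\,\tilde{U}(y)
\end{eqnarray}
This identity allows us to start from any intermediate time $y$. The particle then accounts for the later part of the history, and its mirror image for the earlier part.

Let $v_k=e^{-ikx}\Psi$. For $0\le\tau\le\beta/2$ we have
\begin{eqnarray} \label{vk}
e^{-\tau\cL}v_k \ = \ \cZ^{-1/2}\langle x|e^{-\tau L}e^{-ikx}e^{-(\beta/2-\tau)L}|\tilde{x}\rangle\,\Omega \\
\|e^{-\tau\cL}v_k\|^2 \ = \ \left\langle e^{ik(x_{2\tau}-x_0)}\right\rangle \ \le \ 1 \label{vnorm}
\end{eqnarray}
where the average is over closed imaginary-time paths. We compare these vectors with the doubly dressed states
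\begin{eqnarray}
\Theta_k[f] \ = \ (2\pi)^{-d/2}\int dP\ f(P,k)\ |P{-}k\rangle\otimes\widetilde{|P\rangle}
\end{eqnarray}
The two clouds occupy the modes $\omega>0$ and $\omega<0$ respectively, so $\|\Theta_k[f]\|^2=\int|f|^2dP$. When the index $k$ is omitted, the squared norm includes an integration with $\mu(dk)$.

The following three facts are proved in Appendices A--C. We write $\Delta=\epsilon(P{-}k)-\epsilon(P)$.
\begin{eqnarray}
\|e^{-itL(P)}\psi-e^{-it(E_0+\epsilon(P))}\psi\| \ = \ o(1) \label{f1} \\
\|\Psi-\Theta_0[\sqrt{M}\,]\| \ = \ o(1) \label{f2} \\
\|e^{-\theta\beta\cL}v-\Theta[\sqrt{M}e^{-\theta\beta\Delta}]\| \ = \ o(T^{\sigma/4}) \label{f3}
\end{eqnarray}
The first holds uniformly for thermal $P$ and $|t|\le K\beta$, with any fixed $K$. The third holds for each $0<\theta<1/2$, and both of its terms have norms of order $T^{\sigma/4}$. None of these facts refers to times as long as $1/\bar\Gamma$.

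\section{The Trace Left in the Environment}

We label the quanta by an emission time $y$ instead of a frequency:
\begin{eqnarray}
b(k,y)=\int\frac{d\omega}{\sqrt{2\pi}}\,e^{-i\omega y}b(k,\omega) \ , \ \ \ \ \
h(y)=\int\frac{d\omega}{\sqrt{2\pi}}\,e^{-i\omega y}\sqrt{S(\omega)}
\end{eqnarray}
The operator $e^{isL_B}$ shifts $y$ by $s$, and the mirror reflection reverses $y$. The generator of $U$ at time $s$ is $p^2/2m+\cU(x,s)$, with
\begin{eqnarray} \label{local}
\cU(x,s) \ = \ \int\mu(dk)dy\ h(y{-}s)\,e^{-ikx}b^{\dagger}(k,y)+\mbox{h.c.}
\end{eqnarray}

The kernel $h$ has a memory of order $\beta$. Indeed, for $\omega\ge0$ and $j\le2$ the $j$th derivative of $\sqrt{S}$ is bounded by $C(T{+}\omega)^{1/2-j}$. That of $e^{-\tau\omega}$ is bounded by $C(T{+}\omega)^{-j}$ if $0\le\tau\le\beta/2$. Negative frequencies are covered by $\sqrt{S(-\omega)}\,e^{\tau\omega}=\sqrt{S(\omega)}\,e^{-(\beta/2-\tau)\omega}$. The second derivative of $\sqrt{S}e^{-\tau\omega}$ therefore has $L^2$ norm at most $C\beta$, and Parseval's identity gives
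\begin{eqnarray} \label{tail}
\left(\int_{|y|>s}|h(y-i\tau)|^2dy\right)^{1/2} \le \ \frac{C\beta}{s^2}
\ \ \ \ \ \mbox{for $0\le\tau\le\beta/2$}
\end{eqnarray}

We now commute $b$ through the real-time and the imaginary-time evolutions, and use $b\,\Omega=0$ and $\cL\Psi=0$. The result is exact:
\begin{eqnarray}
b(k,y)U(t)\Psi \ = \ U(t)\left[b(k,y)\Psi-i\int_0^th(y{-}s)\,e^{is\cL}v_k\,ds\right] \\
b(k,y)\Psi \ = \ -\int_0^{\beta/2}h(y-i\tau)\,e^{-\tau\cL}v_k\,d\tau
\end{eqnarray}
Put $D=K\beta$ with $K\ge1$, and consider $D\le y\le t-D$. We drop $b\Psi$ and extend the $s$ integration to the whole line. This gives
\begin{eqnarray} \label{emit}
b(k,y)U(t)\Psi = -iU(t)\,e^{iy\cL}A_k+\mbox{error} \ , \ \ \ \
A_k=\sqrt{2\pi S(-\cL)}\ v_k
\end{eqnarray}
By~(\ref{vnorm}), (\ref{tail}) and Minkowski's inequality, the norm of the error in $L^2(\mu(dk)dy)$, over this whole range of $y$, is at most $C\beta^2/D^2+C\beta/D\le C/K$. The essential point is that this bound {\em does not grow with} $t$.

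The quanta are thus produced at the exact rate $\|A\|^2$. It has the form of the overlap formula of~\cite{CI,CH}, but contains the spectrum of the fully interacting particle. With $j(z)=[(z/2)/\sinh(z/2)]^{1/2}\le1$ we can write
\begin{eqnarray} \label{Aj}
A \ = \ \sqrt{2\eta T}\ \chi(\cL)\,j(\beta\cL)\,e^{-\beta\cL/4}v
\end{eqnarray}
It follows that at all temperatures the WNA is an upper bound:
\begin{eqnarray}
\|A\|^2 \ \le \ 2\eta T\,\langle w(x_{\beta/2}-x_0)\rangle \ \le \ 2\eta T\,w(0)
\end{eqnarray}

At low temperatures we can identify the vector $A$ itself. The difference in~(\ref{f3}), divided by $T^{\sigma/4}$, is analytic in the strip $0<\mbox{Re}\,\theta<1/2$. It is bounded on closed substrips, because the norm of each term is a log-convex function of $\mbox{Re}\,\theta$ alone. By Vitali's theorem it tends to zero also on the line $\mbox{Re}\,\theta=1/4$. We integrate along this line against the Fourier transform of $j$, which is integrable. Since $\chi(Tz)j(z)\to j(z)$ uniformly, (\ref{Aj}) becomes
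\begin{eqnarray} \label{A}
\|A-\Theta[\sqrt{Mr}\,]\| \ = \ o(\bar\Gamma^{1/2})
\end{eqnarray}
An emission therefore takes a dressed particle to a dressed particle, with the golden rule amplitude.

\section{Dephasing at Low Temperatures}

Let $\zeta$ be a fixed unit vector with a bounded number of quanta, all of them in a bounded interval of $y$. Such vectors approximate $\psi$ arbitrarily well. Define
\begin{eqnarray}
\Pi(P,t)=|\langle\zeta,e^{-itL(P)}\psi\rangle|^2 \ , \ \ \ \ \ \Pi_0=|\langle\zeta,\psi\rangle|^2
\end{eqnarray}
Let $Y=G(p/\sqrt{T})$, and let $F(P)$ be any real function with $|F|\le1$. For large $y$ consider the subsystem formed by the mirror particle and the modes $y'<y$. Let $X_y$ be the operator on this subsystem that multiplies the mirror image of $e^{ix(P-P_B)}\zeta$ by $F(P)$, and annihilates the orthogonal complement of these states.

For $y_1<y_2$ the operator $X_{y_2}$ is the product of $X_{y_1}$ and the projector on having no quanta between $y_1$ and $y_2$. If there are such quanta, one of them is the first. Hence
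\begin{eqnarray} \label{count}
X_{y_1}-X_{y_2} \ = \ \int_{y_1}^{y_2}dy\int\mu(dk)\ b^{\dagger}(k,y)\,X_y\,b(k,y)
\end{eqnarray}

Starting from a doubly dressed state, the particle writes on the modes $y>0$ and its mirror image on the modes $y<0$. The two histories are then independent. More precisely, let $s,s'\ge D$ and $\xi_k=e^{isL_B}U(s')\tilde{U}(s)\Theta_k[f]$. Appendix D shows that
\begin{eqnarray} \label{fact}
\langle\xi_k,X_sY\xi_k\rangle \ \simeq \ \int dP\,|f(P,k)|^2\,F(P)\,\Pi(P,s)\,B(P{-}k,s')
\end{eqnarray}
This holds for $f=\sqrt{M}$ at $k=0$, and for $f=\sqrt{Mr}$ after integration with $\mu(dk)$. The error, divided by $\|f\|^2$, vanishes if we let first $T\to0$ and then $K\to\infty$. It does so uniformly in $s$, $s'$ and $F$.

Take $2D\le t\le a/\bar\Gamma$, and let $I(y)$ be the expectation value of $X_yY$ in the state $U(t)\Psi$. We evaluate it in two ways. From $\Psi=e^{iy\cL}\Psi$ and from (\ref{shift}), (\ref{f2}) and~(\ref{fact}),
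\begin{eqnarray}
I(y) \ \simeq \ \int dP\,MF\ \Pi(P,y)\,B(P,t{-}y)
\end{eqnarray}
On the other hand (\ref{count}), (\ref{emit}), (\ref{shift}), (\ref{A}) and~(\ref{fact}) give
\begin{eqnarray}
\fl I(D)-I(t{-}D) \ \simeq \ \int_D^{t-D}dy\int dP\,MF\ \Pi(P,y)\int\mu(dk)\,r(P,k)\,B(P{-}k,t{-}y)
\end{eqnarray}
Here the error of~(\ref{emit}) contributes at most $(C/K)(1+\sqrt{\bar\Gamma t})$. The relative errors of (\ref{A}) and~(\ref{fact}) are multiplied by $\bar\Gamma t\le a$. All of them vanish in the limit.

By~(\ref{f1}), a time shift by $D$ changes $\Pi$ and $B$ by $o(1)$ at thermal momenta. Since $\bar\Gamma D\to0$, the $y$ integration can be extended to $[0,t]$. We equate the two expressions and take the supremum over $F$. The outcome is
\begin{eqnarray} \label{renew}
\fl \Pi_0B(P,t) = \Pi(P,t)B(P,0)+\int_0^tdy\,\Pi(P,y)\int\mu(dk)\,r(P,k)B(P{-}k,t{-}y)+{\cal E}(P,t)
\end{eqnarray}
with $\sup_{t\le a/\bar\Gamma}\int M|{\cal E}|\,dP\to0$. For $t\le2D$ this follows directly from~(\ref{f1}). Since ${\cal E}$ does not depend on $K$, the only limit left is $T\to0$.

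For $G=1$ we have $B=1$, and~(\ref{renew}) reads $\Pi_0=\Pi(t)+\Gamma\int_0^t\Pi\,dy+{\cal E}(t)$. Its solution is
\begin{eqnarray}
\Pi(t)-\Pi_0e^{-\Gamma t} \ = \ -{\cal E}(t)+\int_0^t\Gamma e^{-\Gamma(t-y)}{\cal E}(y)\,dy
\end{eqnarray}
At thermal momenta $\Gamma t\le C$, so there the right hand side tends to zero in $L^1(M)$. At other momenta the left hand side is bounded, and their Maxwell weight is arbitrarily small. Thus $\Pi-\Pi_0e^{-\Gamma t}\to0$ in $L^1(M)$, uniformly in $t\le a/\bar\Gamma$. Letting $\zeta$ approach $\psi$ proves~(\ref{main1}).

\section{Relaxation of the Momentum}

We return to~(\ref{renew}) with a general $G$, and choose $\zeta=\Omega$ so that $\Pi_0=Z>0$. By the remarks after~(\ref{db}), a bounded function that tends to zero in $L^1(M)$ does so also in $L^1(M\Gamma/\bar\Gamma)$. We may therefore replace $\Pi(P,y)$ by $Ze^{-\Gamma y}$, and obtain
\begin{eqnarray} \label{back}
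\fl B(P,t) = e^{-\Gamma t}B(P,0)+\int_0^tdy\,e^{-\Gamma y}\int\mu(dk)\,r(P,k)B(P{-}k,t{-}y)+{\cal E}'(P,t)
\end{eqnarray}
The new error again tends to zero in $L^1(M)$, uniformly in $t$. It is bounded, because all the other terms are bounded.

Without ${\cal E}'$ this is the backward equation of the jump process. By~(\ref{db}) the distribution $M$ is stationary, the mean number of jumps up to time $t$ is $\bar\Gamma t$, and jumps arrive at $P$ at the rate $M(P)\Gamma(P)$. Upon iterating~(\ref{back}), the error is collected once at the start and once after each jump. Therefore
\begin{eqnarray}
\fl \int dP\,M\,|B(P,t)-\mbox{E}_PB(P_t,0)| \ \le \ \int dP\,M\,|{\cal E}'(P,t)|+\int_0^tdy\int dP\,M\Gamma\,|{\cal E}'(P,y)|
\end{eqnarray}
which tends to zero.

It remains to evaluate $B(P,0)$ for $G$ of compact support. The vacuum component of $\psi$ contributes $ZG(P/\sqrt{T})$. In the other components $P_B$ has a fixed absolutely continuous distribution. The probability of finding it in any ball of radius $C\sqrt{T}$ tends to zero uniformly. This proves~(\ref{main2}).

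\section{Dephasing versus Damping, Concluding Remarks}

For thermal motion the exclusion of ZPF from the dephasing rate, proposed in~\cite{cohen}, is now a property of the model at every coupling. The rate vanishes like $T^{1+\sigma/2}$, and for Gaussian correlations (\ref{mean}) reduces to~(\ref{intro}).

The semiclassical thermal contribution needs a correction as well. For ballistic motion with $\sigma>1$ it is of order $\eta T\ell^2\cdot T\ell/v$~\cite{cohen}. With a thermal velocity $v$ this is proportional to $T^{3/2}$, while the true power for short range correlations is $T^2$ in two dimensions and $T^{5/2}$ in three. The golden rule~\cite{CH} has the right power, and it becomes exact once $m$ is replaced by $m^*$. Neither $Z$ nor an enhancement of the kind found in~\cite{BC} multiplies the rate. The physical reason is that a thermal momentum transfer is too small to resolve the cloud.

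The damping time of thermal motion does not stay equal to $m/\eta$. By~(\ref{main2}) the momentum changes only in the same events that destroy coherence. If momentum is measured in units of $\sqrt{m^*T}$ and time in units of $1/\bar\Gamma$, the limiting rates depend only on $d$ and $\sigma$. Both time scales therefore diverge like $T^{-1-\sigma/2}$, and their ratio does not depend on $\eta$, $m$, $\ell$ or the cutoff.

The results have definite limits. They concern a single free particle and correlations of the form~(\ref{mix}). They involve a Maxwell average of the absolute error, and they do not say how low the temperature must be for a given friction. Diffusive motion in static disorder, Fermi statistics and the range $\sigma\le0$ are not covered.

\appendix

\section{Resistance of a Random Network}

Regard the real line as a wire with resistance $1/m$ per unit length. Attach to it a Poisson set of {\em arcs} $(s,t,u)$, $s<t$, with intensity $\alpha(1{+}t{-}s)^{-2}ds\,dt\,\rho(du)$. An arc is a conductance $u$ between $s$ and $t$. The conductance between two sets is the minimal energy
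\begin{eqnarray} \nonumber
m\int f'(t)^2dt+\sum_{\rm arcs}u\,(f(t)-f(s))^2
\end{eqnarray}
of a potential $0\le f\le1$ that equals $1$ on the first set and $0$ on the second. Let $g(r,\Lambda)$ be the conductance between $|t|\le r$ and $|t|\ge\Lambda$. We show that for every $\alpha$ there is $\delta>0$ such that
\begin{eqnarray} \label{poly}
\Prob\left(g(0,\Lambda)>C\Lambda^{-\delta}\right) \ \le \ C\Lambda^{-\delta}
\end{eqnarray}
For the analogous lattice network, polynomial growth of the resistance was discovered by Ding, Fan and Huang~\cite{DFH}. We follow their idea of a recursion over scales.

Let $t_-\le t_+$ be the distances of the ends of an arc from the origin. The arc is {\em short} if $t_+\le2t_-$, and {\em long} otherwise. It {\em touches the shell} $\Lambda$ if $t_-<4\Lambda$ and $t_+>\Lambda$. Let $g_s(\Lambda)$ be $g(\Lambda,4\Lambda)$ with the long arcs removed. It depends only on short arcs that lie within $\Lambda/2<|t|<8\Lambda$. Denote by ${\cal H}(\Lambda_0,c)$ the statement
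\begin{eqnarray} \nonumber
\Prob(g_s(\Lambda)\le c)\ \ge\ 1/2 \ \ \ \ \mbox{for all $\Lambda\ge\Lambda_0$}
\end{eqnarray}
A piecewise linear potential shows that the mean of $g_s(\Lambda)$ is bounded for $\Lambda\ge1$. Hence ${\cal H}(1,c)$ holds for some $c$.

{\em Shells in series.} There are $q\ge16$ and $\lambda>0$, depending only on $\alpha w(0)$, such that ${\cal H}(\Lambda_0,c)$ implies
\begin{eqnarray} \label{series}
\Prob\left(g(r,q^nr)>\frac{c}{\lambda n}\right) \le 2e^{-\lambda n}
\ \ \ \ \mbox{for $r\ge\Lambda_0$, $n\ge1$}
\end{eqnarray}
To see this consider the shells $q^jr$, $0\le j<n$. A long arc has length at least $t_+/2$. The mean number of long arcs that touch both shells $i\le j$ is therefore at most $\alpha'q^{i-j}$, with $\alpha'=64\alpha w(0)$.

Call a shell good if it has $g_s\le c$, and if there is no long arc that touches this shell alone. These events are independent, and each has probability at least $p_0=e^{-\alpha'}/2$. Except with probability $e^{-p_0n/8}$, at least $p_0n/2$ shells are good.

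Let $N$ be the number of shells, counted with multiplicity, that are touched by arcs that touch two or more. The Poisson formula gives
\begin{eqnarray} \nonumber
\langle e^{N}\rangle \ \le \ \exp\Big(n\alpha'\sum_{l\ge2}e^lq^{1-l}\Big) \ \le \ e^{p_0n/8}
\end{eqnarray}
if $q$ is large. So $N\le p_0n/4$, except with probability $e^{-p_0n/8}$. This leaves at least $p_0n/4$ good shells that no long arc touches. The gradients of their optimal potentials have disjoint supports, so the average of these potentials has energy at most $4c/(p_0n)$. This proves~(\ref{series}) with $\lambda=p_0/8$.

{\em Halving the conductance.} Assume ${\cal H}(\Lambda_0,c)$. Take integers $n_1<n_2$, let $\Lambda\ge q^{n_2}\Lambda_0$, and put $\varepsilon=q^{-n_1}$. A short arc that leaves $[-4\Lambda,4\Lambda]$ has its inner end $z$ in $2\Lambda\le|z|\le4\Lambda$. The mean number of those with $|z|<(4-\varepsilon)\Lambda$ is at most $\nu=4\alpha w(0)\ln(2/\varepsilon)$.

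For each of the latter let $f_z$ be the optimal potential that equals $1$ at $z$ and vanishes beyond distance $\Lambda$ from $z$, in the full network without that one arc. Let $f_{\pm}$ be the optimal potentials that equal $1$ within distance $\varepsilon\Lambda$ of $\pm4\Lambda$ and vanish beyond distance $\Lambda$. Define $f=1-\max(f_+,f_-,\{f_z\})$ on $[-4\Lambda,4\Lambda]$, and $f=0$ outside. This function is continuous, equals $1$ on $[-\Lambda,\Lambda]$, and vanishes at both ends of each short arc that leaves $[-4\Lambda,4\Lambda]$. Hence $g_s(\Lambda)$ is at most the sum of the energies of $f_{\pm}$ and of the $f_z$.

The Poisson set is translation invariant, and conditioning on one arc does not change the law of the others. Also $g(0,\Lambda)\le g(q^{-n_2}\Lambda,\Lambda)$. We can thus apply~(\ref{series}) to each energy, and Markov's inequality to the number of points $z$. Except with probability $4e^{-\lambda n_1}+2\nu e^{-\lambda n_2}+1/8$,
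\begin{eqnarray} \nonumber
g_s(\Lambda) \ \le \ \frac{2c}{\lambda n_1}+\frac{8\nu c}{\lambda n_2}
\end{eqnarray}
Choosing first $n_1$ and then $n_2$ large, independently of $c$ and $\Lambda_0$, we get ${\cal H}(q^{n_2}\Lambda_0,c/2)$.

By iteration ${\cal H}(r,Cr^{-\delta'})$ holds for all $r\ge1$, with some $\delta'>0$. Now~(\ref{poly}) follows from~(\ref{series}), with $r=\sqrt{\Lambda}$ and with $n$ the integer part of $\log_q\sqrt{\Lambda}$.

\section{Paths in Imaginary Time}

Averaging over the bath leaves the Wiener measure, with variance $1/m$ per unit time, multiplied by
\begin{eqnarray} \label{weight}
\exp\left(\int\!\!\int_{s<t}\kappa(s,t)\,w(x_t-x_s)\,ds\,dt\right)
\end{eqnarray}
We consider open {\em chains} of length $\Lambda$ and the closed {\em ring} of length $\Lambda=\beta$. Below $|t-s|$ is the distance along the chain or the ring. Let $\kappa_0(\tau)=\int_0^{\infty}J(\omega)e^{-\omega\tau}d\omega$. A kernel is {\em admissible} if
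\begin{eqnarray}
\kappa\ge0 \ \ \ \ \mbox{and} \ \ \ \ |\kappa(s,t)-\kappa_0(|t-s|)|\le C/\Lambda^2
\end{eqnarray}
In that case $\kappa\le C(1+|t-s|)^{-2}$. The ring has the kernel $\kappa_T$, which is admissible because $0\le\kappa_T(\tau)-\kappa_0(\tau)\le CT^2$ for $\tau\le\beta/2$. We also use the {\em marked} ring, whose weight has the additional factor $w(x_{\tau}-x_0)$, with $\tau/\beta$ fixed in $(0,1)$.

Following~\cite{MV,polzer} we insert~(\ref{mix}) into~(\ref{weight}) and expand the exponential. This gives a joint law for the path and a set of arcs. Given the path, the arcs are Poisson with intensity $\kappa\,e^{-u(x_t-x_s)^2/2}ds\,dt\,\rho(du)$. They are thus a subset of a Poisson set with intensity $\kappa\,ds\,dt\,\rho(du)$. Given the arcs, the path is Gaussian, and the variance of each component of $x_t-x_s$ is the resistance $R(s,t)$ of the network. The mark is one more arc.

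{\em Decay of correlations.} Lay the wire on the line with $s$ at the origin, cutting the ring at the opposite point. Use a potential that vanishes beyond distance $|t-s|/2$. This stretches the arcs that matter by at most a factor $3$, so~(\ref{poly}) bounds $R(s,t)$ from below. Together with~(\ref{W}) it gives
\begin{eqnarray} \label{decay}
\langle w(x_t-x_s)\rangle \ = \ \langle W(R(s,t))\rangle \ \le \ C(1+|t-s|)^{-\delta}
\end{eqnarray}
for all admissible kernels, with a new $0<\delta<1$. On the marked ring we let the potential vanish also at $0$ and $\tau$. This adds to the bound a term $C(1+d_s)^{-\delta}$, where $d_s$ is the distance from $s$ to these two points. The mean density of arcs is $\kappa\langle w\rangle$.

Interpolate linearly between an admissible kernel and $\kappa_0$. By~(\ref{decay}), the derivative of the exponent in~(\ref{weight}) has mean absolute value at most $C\Lambda^{-\delta}$. Hence for long chains {\em any admissible kernel may be replaced by $\kappa_0$}: the ratio of the partition functions tends to $1$, and the total variation distance of the path measures tends to $0$.

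{\em Chains.} With the kernel $\kappa_0$ the partition function is $\cZ_t=\langle\Omega,e^{-tH}\Omega\rangle$. In a chain of length $2t$, let $V$ be the part of the exponent that couples the two halves. By~(\ref{decay}) and Jensen's inequality,
\begin{eqnarray} \nonumber
\cZ_t^2/\cZ_{2t} \ = \ \langle e^{-V}\rangle \ \ge \ e^{-\langle V\rangle} \ \ge \ e^{-C}
\end{eqnarray}
By the Schwarz inequality, the upper limit of the left hand side is at most the spectral weight of $\Omega$ in $[E_0,E_0+\varepsilon]$, for any $\varepsilon>0$. So there is an atom $Z>0$ at $E_0$, and
\begin{eqnarray} \label{gs}
e^{-t(H-E_0)}\Omega\to\sqrt{Z}\,\psi \ , \ \ \ \ \ e^{E_0t}\cZ_t\downarrow Z
\end{eqnarray}

A point is {\em bare} if no arc passes over it. A configuration consists of bare gaps and clusters of overlapping arcs, and its weight is a product over the clusters. This is the renewal structure of~\cite{MV,polzer}. If $\nu(dl)$ is the total weight of the clusters of length $l$, and $\hat\nu$ is its Laplace transform, then
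\begin{eqnarray} \nonumber
\int_0^{\infty}e^{-\lambda t}\cZ_t\,dt \ = \ \frac{1}{\lambda-\hat\nu(\lambda)}
\ \ \ \ \mbox{for $\lambda>\lambda_0=-E_0$}
\end{eqnarray}
By~(\ref{gs}) this behaves like $Z/(\lambda-\lambda_0)$ near $\lambda_0$. Hence $\hat\nu(\lambda_0)=\lambda_0$ and $\int l\,e^{-\lambda_0l}\nu(dl)=1/Z-1$.

Consider a sequence of independent gaps and clusters. The gaps are exponential with rate $\lambda_0$, and the clusters have their weight multiplied by $e^{-\lambda_0l}/\lambda_0$. The chain is this sequence conditioned on $t$ being bare, an event of probability $e^{E_0t}\cZ_t\ge Z$. The mean lengths are finite and the resistances add in series, so the law of large numbers applies. The bare fraction tends to $Z$. The resistance per unit length, on every macroscopic interval, tends to a constant that we call $1/m^*$. It lies between $Z/m$ and $1/m$. Consequently the macroscopic increments of a long admissible chain converge in law to those of a free particle of mass $m^*$.

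{\em Rings.} An arc is regarded as passing over the shorter of the two intervals between its ends. Let $R^{\circ}$ be the resistance of the ring opened at $0$, defined if $0$ is bare. We claim that on the ring, marked or not,
\begin{eqnarray} \label{lln}
\fl \mbox{bare fraction}\to Z \ , \ \ \ \ \
\frac{R^{\circ}}{\beta}\to\frac{1}{m^*} \ , \ \ \ \ \
\frac{R(0,\tau)}{\beta}\to\frac{\tau(\beta-\tau)}{\beta^2m^*}
\end{eqnarray}
in probability. The mark is omitted in evaluating these three quantities.

Divide the ring, starting at $0$, into $n$ equal blocks whose length is between $l$ and $2l$. An arc is {\em inner} if it lies in one block and comes from the part $\kappa_0$ of $\kappa_T$. Otherwise it is {\em extra}. By~(\ref{decay}) the mean number of extra arcs is at most $Cn+o(\beta)$, and their mean total length is at most $C\beta l^{-\delta}+o(\beta)$. The term due to the mark contributes only $O(\beta^{1-\delta}\ln\beta)$.

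Adding an arc lowers a resistance by no more than short-circuiting the wire beneath it. The latter change is at most the length of the arc divided by $m$, because the local current never exceeds the total current. Since $l$ can be taken large, it suffices to control the inner arcs.

Let $\mbox{P}$ be the joint law of the path and the inner arcs. Let $\mbox{Q}$ be the same law with the extra part $V\ge0$ of the exponent switched off. Their relative entropy is $\langle V\rangle_{\rm P}-\ln\langle e^V\rangle_{\rm Q}\le\langle V\rangle_{\rm P}$, and $\langle V\rangle_{\rm P}$ is the mean number of extra arcs.

Under $\mbox{Q}$ the arcs have the law $\mbox{Q}_0$ of $n$ independent chains, reweighted by the closing factor $(\sum_jR_j)^{-d/2}$, and by $W(R(0,\tau))$ if there is a mark. Here $R_j$ is the resistance of block $j$. This weight is at least $\beta^{-d}/C$. Its second moment is bounded: $mR_j$ is at least the first gap of the block, so $\mbox{Q}_0(R_j<x)\le Cx$, and $\mbox{Q}_0(\sum_jR_j<x)\le(Cx)^{d+1}$. Thus $\mbox{Q}(E)\le C\beta^d\,\mbox{Q}_0(E)^{1/2}$ for any event $E$ that concerns the arcs.

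Let $z_j$ be the sum of the absolute deviations of the bare fraction and of the resistance per unit length, in block $j$, from $Z$ and $1/m^*$. Under $\mbox{Q}_0$ the $z_j$ are independent and bounded, and they tend to zero in probability as $l\to\infty$. For $E=\{\sum z_j>\varepsilon n\}$ the exponential Markov inequality gives $\mbox{Q}_0(E)\le e^{-\gamma n}$, where $\gamma\to\infty$ as $l\to\infty$. By the entropy inequality,
\begin{eqnarray} \nonumber
\mbox{P}(E) \ \le \ \frac{Cn+o(\beta)+\ln2}{\ln(1/\mbox{Q}(E))} \ \le \ \frac{C}{\gamma}+o(1)
\end{eqnarray}
Outside $E$ the inner network is a uniform ring, up to errors $O(\varepsilon\beta+l)$. Letting $\beta\to\infty$, then $l\to\infty$ and then $\varepsilon\to0$ proves~(\ref{lln}).

There are two consequences. First, the ring configurations in which $0$ is bare are the configurations of a chain of length $\beta$, with the kernel $\kappa_T$ cut off at distance $\beta/2$. This kernel is admissible. The two weights differ by the factor $(2\pi R^{\circ})^{-d/2}$, so
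\begin{eqnarray} \nonumber
Ze^{-\beta E_0}/\cZ \ \sim \ \left\langle 1_{\{0\ {\rm bare}\}}\,(2\pi R^{\circ})^{d/2}\right\rangle
\end{eqnarray}
By rotation invariance the probability that $0$ is bare tends to $Z$. Since $R^{\circ}\le\beta/m$, we conclude that
\begin{eqnarray} \label{Zring}
\cZ \ \sim \ (m^*T/2\pi)^{d/2}\,e^{-\beta E_0}
\end{eqnarray}
Second, $1/\langle w(x_{\tau}-x_0)\rangle$ equals the average of $1/W(R(0,\tau))$ on the marked ring. This variable is at most $C\beta^{\sigma/2}$. By (\ref{W}), (\ref{lln}) and bounded convergence,
\begin{eqnarray} \label{wring}
\langle w(x_{\tau}-x_0)\rangle \ \sim \ W\left(\frac{\tau(\beta-\tau)}{\beta m^*}\right)
\end{eqnarray}

\section{Identification of the Dressed States}

By~(\ref{gs}) we may replace $\psi$ by $Z^{-1/2}e^{-\beta(H-E_0)}\Omega$, with an error $o(1)$. Each scalar product below then becomes a path integral over a chain. The chain has a thermal segment of length at most $\beta/2$, and each cloud adds a segment of length $\beta$ at one of its ends.

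By Wick's theorem the kernel is $\kappa_0$ within a cloud, $\kappa_T$ within the thermal segment, and zero between the two clouds. Between a cloud and the thermal segment it is $\int_0^{\infty}\sqrt{JS}\,e^{-\omega|t-s|}d\omega$. For the mirror cloud this follows from $S(-\omega)=e^{-\beta\omega}S(\omega)$. Since $0\le\sqrt{JS}-J\le J/(e^{\beta\omega}-1)$, the kernel is admissible, and Appendix B applies.

With no cloud and with one cloud we get, for $0<\theta\le1/2$ and uniformly in thermal $P$,
\begin{eqnarray} \nonumber
\langle\Omega,\xi_{\theta}\rangle\to Z \ , \ \ \ \ \langle\psi,\xi_{\theta}\rangle\to\sqrt{Z} \ , \ \ \ \
\xi_{\theta}=e^{-\theta\beta(L(P)-E_0-\epsilon(P))}\Omega
\end{eqnarray}
Since $\|\xi_{\theta}\|^2=\langle\Omega,\xi_{2\theta}\rangle$, it follows that $\xi_{\theta}\to\sqrt{Z}\psi$ for $\theta\le1/4$. In particular $\xi_{1/4}-\xi_{1/8}\to0$. The spectral measure of $\beta(L(P)-E_0-\epsilon(P))$ in $\xi_{1/8}$, and hence in $\psi$, therefore concentrates at zero. This is~(\ref{f1}).

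With two clouds, (\ref{vk}) shows that $\langle\Theta[f],e^{-\theta\beta\cL}v\rangle$ is the integral of $\bar{f}(P,k)$ times
\begin{eqnarray} \nonumber
(1+o(1))\,\frac{e^{-\beta E_0/2}}{(2\pi)^{d/2}\cZ^{1/2}}
\left\langle e^{-iP(x_{\tau}-x_0)-i(P-k)(x_{\beta/2}-x_{\tau})}\right\rangle
\end{eqnarray}
where $\tau=(1/2-\theta)\beta$. The factor $Z$ of the chain has cancelled the normalization of the two clouds. By~(\ref{Zring}) and the convergence of the increments, this expression equals $f_{\theta}+o(T^{-d/4})$, uniformly in thermal $P$ and $k$, where $f_{\theta}=\sqrt{M}e^{-\theta\beta\Delta}$. On the other hand, (\ref{vnorm}) and~(\ref{wring}) give
\begin{eqnarray} \nonumber
\|e^{-\theta\beta\cL}v\|^2 \ \sim \ W(2\theta(1-2\theta)\beta/m^*) \ = \ \|f_{\theta}\|^2
\end{eqnarray}
Take for $f$ the restriction of $f_{\theta}$ to $|P|,|k|\le a\sqrt{T}$, and let $a\to\infty$ after $T\to0$. The two squared norms and the scalar product are then asymptotically equal, which proves~(\ref{f3}). The same argument at $k=0$, with $\|\Psi\|=1$, proves~(\ref{f2}).

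\section{Independence of the Two Histories}

Here we prove~(\ref{fact}). By tightness we may restrict $f$ to thermal $P$ and $k$. All the operators in~(\ref{fact}) are bounded. Whenever convenient we may therefore approximate $\psi$ by a fixed polynomial in creation operators applied to $\Omega$. This approximation is removed after the limits $T\to0$ and $K\to\infty$. All errors below are relative to the norm of $f$.

{\em Separating the clouds.} Up to $o(1)$ the mirror cloud has no quanta with $\omega>-\sqrt{T}$. The coupling of $U$ to the modes $\omega<-\sqrt{T}$ has norm at most $C\exp(-1/(2\sqrt{T}))$, which is negligible over the time $D$. So $U(D)$ leaves the mirror cloud alone. By~(\ref{f1}) it multiplies $f$ by a phase and replaces $\psi$ by $e^{iDL_B}\psi$. The mirror statement holds for $\tilde{U}(D)$.

The clouds are now centered at $y=\pm D$. Since $D\to\infty$, restricting their creation operators to $y>0$ and $y<0$ respectively costs $o(1)$. Call the particle with the modes $y>0$ the {\em right} subsystem, and the mirror particle with the modes $y<0$ the {\em left} subsystem. Then $U(D)\tilde{U}(D)\Theta[f]=\Theta'+o(1)$. Here $\Theta'$ is a superposition, with amplitudes of modulus $|f|$, of products of a displaced dressed wave on the right and a displaced mirror wave on the left.

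{\em Separating the evolutions.} Write
\begin{eqnarray} \nonumber
U=U(s')U(D)^{\dagger} \ , \ \ \ \ \tilde{U}=\tilde{U}(s)\tilde{U}(D)^{\dagger} \ , \ \ \ \ X=e^{-isL_B}X_se^{isL_B}
\end{eqnarray}
We need the expectation value of $XY$ in $U\tilde{U}\Theta'$. The operator $X$ acts on the left subsystem and $Y$ on the right one. Let $U_+$ be $U$ with the integral~(\ref{local}) restricted to $y>0$, and let $N_-$ be the number of quanta at $y<0$. By~(\ref{tail}) the omitted field at time $t'\ge D$ is bounded by $C\beta\,t'^{-2}(N_-{+}1)^{1/2}$. Since $U_+$ conserves $N_-$, Duhamel's formula gives
\begin{eqnarray} \label{duh}
\|(U-U_+)\xi\| \ \le \ \frac{C}{K}\,\|(N_-+1)^{1/2}\xi\|
\end{eqnarray}
for any vector $\xi$, uniformly in $s'$. The same bound holds for the adjoints. Its mirror image holds for $\tilde{U}$ and the restriction $\tilde{U}_-$ of this evolution to $y<0$.

The operator $X$ lives on a subspace where $N_-$ is bounded, and it commutes with $U_+$. Hence $\|[X,U]\|\le C/K$. Moreover $\tilde{U}$ commutes exactly with $U$ and with $Y$. Up to $C/K$ the required expectation value is therefore
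\begin{eqnarray} \nonumber
\left\langle U^{\dagger}YU\,\Theta',\ \tilde{U}^{\dagger}X\tilde{U}\,\Theta'\right\rangle
\end{eqnarray}
The vector $\Theta'$ has a bounded number of quanta, and both $Y$ and $U_+$ conserve $N_-$. By~(\ref{duh}) we can replace $U$ by $U_+$ in the first entry. In the same way we replace $\tilde{U}$ by $\tilde{U}_-$ in the second.

The operators $U_+^{\dagger}YU_+$ and $\tilde{U}_-^{\dagger}X\tilde{U}_-$ act on different subsystems, and each conserves the momentum of its own. Their joint expectation value is thus the integral of $|f|^2$ times the product of their separate expectation values.

Finally we undo the approximations in each factor, by applying (\ref{duh}) and~(\ref{f1}) to a single dressed wave with no quanta on the other side. The right factor becomes $B(P{-}k,s')$. By mirror symmetry the left factor becomes
\begin{eqnarray} \nonumber
F(P)\,\left|\langle e^{isL_B}\zeta,\ e^{isL_B}e^{-isL(P)}\psi\rangle\right|^2 \ = \ F(P)\,\Pi(P,s)
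\end{eqnarray}
This is~(\ref{fact}).

\ \\ \ \\
\noindent {\bf References} \\

\end{document}
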